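\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\pr}{pr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ci}{\mathbb{S}^1}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\br}{\mathbf{r}}

\title[Pseudo-circle attractors with prescribed rotation]{Pseudo-circle attractors with prescribed rotation intervals and prime ends rotation numbers}
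\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Birkhoff-like cofrontier attractor in the annulus has a rotation interval $[a,b]$ with $a<b$, and two prime ends rotation numbers, which lie in $[a,b]$ by a theorem of Matsumoto. We construct one continuous family of annular homeomorphisms with pseudo-circle attractors in which these four numbers take all such values, except those where both prime ends rotation numbers equal the same irrational endpoint of $[a,b]$. The attractors are natural extensions of Lebesgue measure-preserving circle maps, and they carry Bernoulli measures with basins of full area. The range is optimal: no cofrontier attractor which is the natural extension of a circle map has one of the omitted values. Other cofrontier attractors do have them, so we also obtain the converse of Matsumoto's theorem for Birkhoff-like cofrontier attractors.
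\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine how the Birkhoff-like pseudo-circle attractors that come from circle maps can rotate, and to realize all the possibilities in a single continuous family.

Bing's pseudo-circle \cite{Bing} is the circle-like plane-separating continuum which is \emph{hereditarily indecomposable}, that is, any two of its subcontinua that meet are nested. It is a \emph{cofrontier}: it has two complementary domains and is the boundary of each. Handel \cite{Handel} obtained it as an attractor. Boro\'nski and Oprocha \cite{BO} obtained it as a \emph{Birkhoff-like} attractor, meaning one with a non-degenerate rotation interval. \v Cin\v c and Oprocha \cite[Theorem 1.4]{CO} then built a continuous family of such attractors from Lebesgue measure-preserving circle maps. In their family the outer prime ends rotation number runs through $[0,1/2]$, and the induced measures are weakly mixing and inverse limit physical. The inner prime ends rotation number and the endpoints of the rotation interval are not determined there.

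Our first result supplies the circle maps. Let $\cL$ be the set of liftings of degree one circle maps, and let $\cL_\lambda$ consist of those which preserve the Lebesgue measure $\lambda$. We use the same letter for a lifting and for its circle map.

\begin{thm}\label{thm:maps}
There is a sequence $(w_m)_{m\ge1}$ in $\cL_\lambda$, converging uniformly to the identity, such that for every piecewise affine $\phi\in\cL_\lambda$ and every $m$ the map $f=\phi\circ w_m$ has the following properties.
\begin{enumerate}[(i)]
\item $f$ is locally eventually onto, and $\varprojlim(\Ci,f)$ is the pseudo-circle.
\item Correlations between a function of bounded variation and an integrable function decay exponentially with respect to $\lambda$.
\item The natural extension of $(f,\lambda)$ is isomorphic to a Bernoulli shift (infinite entropy is allowed).
\end{enumerate}
\end{thm}

Generic maps in $\cL_\lambda$ also give the pseudo-circle \cite{CO}. However, (ii) and (iii) are not generic properties, because strongly mixing maps form a set of the first category \cite{BCOT}.

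We pass to the annulus by the Brown--Barge--Martin (BBM) method \cite{Brown,BM}, whose version with parameters is due to Boyland, de Carvalho and Hall \cite{BCH}. With this method Boro\'nski, \v Cin\v c and Liu \cite{BCL} found cofrontier attractors with two different irrational prime ends rotation numbers, and asked in their Question~1 whether the pseudo-circle admits this behaviour. They also gave a non-transitive example in which one prime ends rotation number is interior to the rotation interval. The following definition collects the invariants in question.

\begin{defn}
Let $\Phi$ be a homeomorphism of the closed annulus $\A$ isotopic to the identity, $F$ a lifting of $\Phi$, and $\Lambda\subset\Int\A$ an invariant cofrontier separating the boundary circles. The \emph{rotation data} are the quadruple $\Rot(F,\Lambda)=(a,b,\rho^+,\rho^-)$, where $[a,b]$ is the rotation interval of $\Lambda$, and $\rho^+,\rho^-\in\R$ are the upper (outer) and lower (inner) prime ends rotation numbers.
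\end{defn}

Matsumoto \cite{Mat} proved that $\rho^\pm\in[a,b]$. So the data of a Birkhoff-like attractor belong to
\[
\cD:=\{(a,b,r^+,r^-)\in\R^4: a<b,\ r^+,r^-\in[a,b]\}.
\]
Let $\cE$ be the subset of $\cD$ on which $r^+=r^-\in\{a,b\}\setminus\Q$. Our main theorem is the following.

\begin{thm}\label{thm:main}
There are a continuous family $\{f_t\}_{t\in[0,\infty)}\subset\cL_\lambda$ of maps satisfying (i)--(iii) of Theorem~\ref{thm:maps}, and a continuous family $\{\Phi_t\}_{t\in[0,\infty)}$ of homeomorphisms of $\A$ with liftings $F_t$, as follows. Each $\Phi_t$ has a Birkhoff-like pseudo-circle attractor $\Lambda_t$ which attracts all of $\Int\A$, and:
\begin{enumerate}[(a)]
\item $\Phi_t|_{\Lambda_t}$ is topologically conjugate to the natural extension of $f_t$.
\item The measure $\mu_t$ on $\Lambda_t$ induced by $\lambda$ is Bernoulli, and the $\Phi_t$-orbit of Lebesgue almost every point of $\A$ is equidistributed for $\mu_t$.
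\item $\Lambda_t$ and $\mu_t$ are continuous in $t$, in the Hausdorff metric and the weak* topology respectively.
\item The map $t\mapsto\Rot(F_t,\Lambda_t)$ is continuous, and its image is exactly $\cD\setminus\cE$.
\end{enumerate}
\end{thm}

In particular, every pair of real numbers occurs as $(\rho^+,\rho^-)$ for a mixing pseudo-circle attractor, which answers Question~1 of \cite{BCL}. The next theorem shows that no family of Birkhoff-like cofrontier attractors satisfying (a) has a larger range, and that (a) is responsible for the exception.

\begin{thm}\label{thm:sharp}
Let $\bd\in\R^4$.
\begin{enumerate}[(1)]
\item There is a Birkhoff-like cofrontier attractor with data $\bd$, on which the dynamics is conjugate to the natural extension of a circle map, if and only if $\bd\in\cD\setminus\cE$.
\item There is a Birkhoff-like cofrontier attractor with data $\bd$ if and only if $\bd\in\cD$.
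\end{enumerate}
\end{thm}

The main difficulty is that the perturbations which create the pseudo-circle move all four numbers and may bury accessible points. In \cite{CO} selected periodic points are kept accessible by corrections at every step. We instead attach to an embedding two monotone circle maps, which describe the top and the bottom layer of the folded circle. They generalize the water pouring maps used in \cite{BCL,CO}. They depend continuously on the embedding, and their rotation numbers are $\rho^\pm$. Exact values are then obtained after all the perturbations have been made, from the Poincar\'e--Miranda theorem.

Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:maps} contains the proof of Theorem~\ref{thm:maps}. In Section~\ref{sec:family} we construct the family of Theorem~\ref{thm:main}. Section~\ref{sec:sharp} deals with the set $\cE$.

\section{Preliminaries}\label{sec:pre}

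Let $\Ci=\R/\Z$, $\A=\Ci\times[-2,2]$ and $\tilde\A=\R\times[-2,2]$. Put $p(x,s)=x$ and $T(x,s)=(x+1,s)$. The full preimage in $\tilde\A$ of $X\subset\A$ is denoted by $\tilde X$. We write $\|\cdot\|$ for the supremum norm and $|J|$ for the length of an interval. For a map $f\colon X\to X$ let
\[
\varprojlim(X,f)=\{(z_n)_{n\ge0}: f(z_{n+1})=z_n\text{ for all }n\},\qquad \pi_n(z)=z_n .
\]
The \emph{natural extension} of $f$ is the homeomorphism $\hat f(z)=(f(z_0),z_0,z_1,\dots)$. A \emph{near-homeomorphism} is a uniform limit of homeomorphisms. An \emph{attractor} is a set $\bigcap_{n\ge0}\Phi^n(N)$, where $N$ is compact and $\Phi(N)\subset\Int N$. A circle map is \emph{locally eventually onto} if every open arc is mapped onto $\Ci$ by some iterate.

The set $\cL_\lambda$ is closed under compositions and uniform limits, and $|f(J)|\ge|J|$ for $f\in\cL_\lambda$ and every interval $J\subset\R$. For $f\in\cL$ put
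\[
f_u(x)=\max_{y\le x}f(y),\qquad f_l(x)=\min_{y\ge x}f(y).
\]
These are non-decreasing elements of $\cL$, and both operations respect composition. We use the following facts from \cite{ALM}. A non-decreasing $g\in\cL$ has a rotation number $\rho(g)$, continuous and monotone in $g$, and $|g^n(x)-x-n\rho(g)|\le1$. If $\rho(g)\notin\Q$, then $h\circ g=h+\rho(g)$ for some non-decreasing $h\in\cL$. If $J=[x,x']$ and $|J|\ge1$, then $f^n(J)=[f_l^n(x),f_u^n(x')]$, and so
\begin{equation}\label{eq:growth}
\big|\,|f^n(J)|-|J|-n(\rho(f_u)-\rho(f_l))\,\big|\le2 .
\end{equation}

Let $F$ and $\Lambda$ be as in the definition of rotation data. The endpoints of the rotation interval are
\[
a=\lim_{n\to\infty}\tfrac1n\min_{\tilde\Lambda}(p\circ F^n-p),\qquad
b=\lim_{n\to\infty}\tfrac1n\max_{\tilde\Lambda}(p\circ F^n-p).
\]
Suppose that $\tilde\Lambda$ is identified with $\varprojlim(\R,f)$, $f\in\cL$, so that $F=\hat f$ and $T$ adds $1$ to every coordinate. Then $\pi_0-p$ is bounded, and hence
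\begin{equation}\label{eq:ab}
a=\rho(f_l),\qquad b=\rho(f_u).
\end{equation}

Let $U^+$ and $U^-$ be the upper and lower components of $\A\setminus\Lambda$. The circle of prime ends of $U^\pm$ lifts to a line, which we parametrize so that $T$ acts by adding $1$. Then $\rho^\pm$ is the rotation number of the homeomorphism which $F$ induces on this line; see \cite{Mather,Mat}.

An \emph{upper access path} starts on $\R\times\{2\}$ and stays in $\tilde U^+$, except for its endpoint $z\in\tilde\Lambda$. Its \emph{width} is the length of its projection by $p$. It determines a prime end $e(z)\in\R$. This prime end depends only on $z$, because a cofrontier has no cut points. Lower access paths are defined symmetrically.

\begin{lem}\label{lem:access}
Let $z\in\tilde\Lambda$ and $I\subset\N$. If the points $F^{-n}(z)$, $n\in I$, are endpoints of upper access paths of bounded width, then $p(F^{-n}(z))+n\rho^+$ is bounded for $n\in I$. The same holds for lower access paths and $\rho^-$.
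\end{lem}

\begin{proof}
Fix a vertical upper access path. An upper access path of width at most $D$ with endpoint $z'$ lies strictly between two of its integer translates, both within horizontal distance $D+1$ of $z'$. The prime ends of disjoint access paths are ordered as their starting points. Thus $|e(z')-p(z')|\le D+C$ for a constant $C$. It remains to note that $|e(F^{-n}(z))-e(z)+n\rho^+|\le1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:maps}}\label{sec:maps}

The perturbations below are variants of those in \cite{CO}, and the proof of hereditary indecomposability follows the strategy of Minc and Transue \cite{MT}.

For compact intervals we write $A\subset_rB$ if every point of $A$ is within distance $r$ of $B$. We call $A$ and $B$ \emph{$r$-nested} if $A\subset_rB$ or $B\subset_rA$. A \emph{walk} is a path which makes finitely many steps between consecutive integers at constant speed. By \cite[Proposition 3.5]{LM}, for every $k$ there is a walk $\omega_k\colon[0,1]\to[0,k]$ from $0$ to $k$ with the following crookedness property. For all $s<t$ there are $s\le s'\le t'\le t$ with
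\[
|\omega_k(s')-\omega_k(t)|\le3,\qquad |\omega_k(t')-\omega_k(s)|\le3 .
\]
It follows that
\begin{equation}\label{eq:walk}
\omega_k(A)\text{ and }\omega_k(B)\text{ are $3$-nested whenever the intervals $A,B$ meet.}
\end{equation}
Indeed, otherwise choose $s\in A$ and $t\in B$ whose images are more than $3$ away from $\omega_k(B)$ and $\omega_k(A)$ respectively, say with $s<t$. Then $t'\notin B$, so $t'\in A$. Hence $s'\in A$, contrary to the choice of $t$.

Put $\gamma_0=1$. We define $\eps_n,\gamma_n,M_n$ and $g_n$ by induction on $n\ge1$. Let
\[
\eps_n=\frac{\gamma_{n-1}}{8M_1\cdots M_{n-1}},\qquad L_n=nM_1\cdots M_{n-1},\qquad N_n=\frac n{\eps_n}.
\]
Choose an integer $k_n\ge6\cdot2^n$ so large that $\gamma_n:=2\eps_n/k_n$ satisfies
\begin{equation}\label{eq:gamma}
(8+N_n)L_n^{N_n}\gamma_n\le1/n .
\end{equation}
Consider the walk which runs through $\omega_{k_n}$, returns along it, and then steps from $0$ to $1$. Let $M_n\ge k_n$ be the number of its steps. Define $g_n$ on $[0,\gamma_n]$ so that $g_n/\gamma_n$ is this walk, and extend it by $g_n(x+\gamma_n)=g_n(x)+\gamma_n$.

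The slopes of $g_n$ are $\pm M_n$. For each $j\le M_n$ the images of the $j$-th steps of all periods tile $\R$, so $g_n\in\cL_\lambda$. Since $\|g_n-\id\|\le2\eps_n$, we have
\[
\|g_n\circ\dots\circ g_i-g_n\circ\dots\circ g_{i-1}\|\le\gamma_{i-1}/4 .
\]
Therefore
\[
w_n:=\lim_{i\to\infty}g_n\circ g_{n+1}\circ\dots\circ g_i\in\cL_\lambda
\]
exists, $w_n=g_n\circ w_{n+1}$, and $\|w_n-\id\|\le\gamma_{n-1}/2$. Each $\gamma_{i-1}/\gamma_i$ is an integer, so $w_n$ commutes with the translation by $\gamma_n$.

\begin{lem}\label{lem:w}
Let $A,B\subset\R$ be compact intervals.
\begin{enumerate}[(i)]
\item If $|A|\ge\gamma_n$, then $|w_n(A)|\ge|A|+\eps_n$.
\item If $|B|\ge\gamma_n$ and $A\subset_rB$, then $w_n(A)\subset_{r+\gamma_n}w_n(B)$.
\item If $A$ and $B$ meet and have length at most $\gamma_n$, then $w_n(A)$ and $w_n(B)$ are $8\gamma_n$-nested.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\gamma=\gamma_n$ and $k=k_n$.

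(i) The interval $[x,x']=w_{n+1}(A)$ has length at least $|A|$. There is a fixed point of $g_n$ in $[x,x+\gamma]$, and a point of $[x'-\gamma,x']$ which $g_n$ moves to the right by at least $(k-1)\gamma$. So $g_n$ increases the length by at least $(k-3)\gamma\ge\eps_n$.

(ii) Every point of $A$ is moved into $B$ by a multiple of $\gamma$ of size at most $r+\gamma$.

(iii) The interval $w_{n+1}(A\cup B)$ has length at most $3\gamma$. Let $x_0$ be its midpoint. By the definition of $g_n$ there is a continuous $\gamma$-periodic map $\chi\colon\R\to[0,1]$ with $|g_n(x)-x-\gamma\omega_k(\chi(x))|\le\gamma$. On our interval $g_n$ is therefore within $5\gamma/2$ of $x_0+\gamma\,\omega_k\circ\chi$. Now apply \eqref{eq:walk}.
\end{proof}

For $f\in\cL_\lambda$ let $P_f$ be the transfer operator on $L^1(\Ci)$, so that $P_f\varphi$ is the density of $f_*(\varphi\lambda)$. Let $\Var$ denote the essential variation on $\Ci$.

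\begin{lem}\label{lem:var}
$\Var P_{w_n}\varphi\le2\Var\varphi$ for all $n$ and $\varphi$.
\end{lem}

\begin{proof}
We have $P_{g_n}\varphi=M_n^{-1}\sum_j\varphi\circ\sigma_j$, where $\sigma_j$ inverts $g_n$ on the union $E_j$ of the intervals carrying the $j$-th steps. The map $\sigma_j$ visits the components of $E_j$ in their cyclic order. For an upward step this gives $\Var(\varphi\circ\sigma_j)\le\Var\varphi$. For a downward step each component is traversed backwards, which adds at most twice the variation of $\varphi$ on the components of $E_j$. Summing over $j$ gives
\[
\Var P_{g_n}\varphi\le(1+2/M_n)\Var\varphi .
\]
Now $\prod_i(1+2/M_i)<2$. Moreover $P_{g_n}\cdots P_{g_i}\varphi\to P_{w_n}\varphi$ as distributions, and the variation is lower semicontinuous for this convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
For $n\ge m$ write $f=\phi_n\circ w_n$, where $\phi_n=\phi\circ g_m\circ\dots\circ g_{n-1}\in\cL_\lambda$. For large $n$ we have $\Lip\phi_n\le L_n$.

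(i) Every non-degenerate interval has length at least $\gamma_n$ for some $n\ge m$. By Lemma~\ref{lem:w}(i) each application of $f$ then lengthens it by at least $\eps_n$. So $f$ is locally eventually onto, and by \eqref{eq:growth}
\begin{equation}\label{eq:nondeg}
\rho(f_l)<\rho(f_u).
\end{equation}

Let $(A_j)_{j\ge0}$ and $(B_j)_{j\ge0}$ be compact intervals with $A_j\cap B_j\ne\emptyset$, $f(A_{j+1})=A_j$ and $f(B_{j+1})=B_j$. We claim that $A_0$ and $B_0$ are nested. Take a large $n\ge|A_0\cup B_0|+1$. If $A_j$ or $B_j$ has length at least $\gamma_n$, then $|A_0\cup B_0|\ge j\eps_n$. Hence there is a least $k$ with $|A_k|,|B_k|<\gamma_n$, and $k\le N_n$. If $k=0$, then $A_0\subset_{\gamma_n}B_0$.

If $k>0$, then by Lemma~\ref{lem:w}(iii) we may assume that $A_{k-1}\subset_{8L_n\gamma_n}B_{k-1}$. We may also assume that $|B_{k-1}|\ge\gamma_n$. Otherwise $|A_{k-1}|\ge\gamma_n$ and $B_{k-1}\subset_{\gamma_n}A_{k-1}$, and we exchange the letters. Applying Lemma~\ref{lem:w}(ii) $k-1$ times, we get $A_0\subset_rB_0$ with $r=(8+k)L_n^k\gamma_n$. By \eqref{eq:gamma}, $A_0$ and $B_0$ are $1/n$-nested in both cases. Letting $n\to\infty$ proves the claim.

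Now take two proper subcontinua of $\varprojlim(\Ci,f)$ which meet. From some index on, their projections are arcs or points. These lift to sequences of intervals as above, so they are nested. One of the two inclusions holds for infinitely many indices, and hence the subcontinua are nested. A hereditarily indecomposable inverse limit of degree one circle maps is the pseudo-circle \cite{Fearnley}.

(ii) We use the method of \cite{LY,HK}. For every partition $\mathcal P$ of $\Ci$ into finitely many arcs there is a constant $C_{\mathcal P}$ with
\begin{equation}\label{eq:cut}
\sum_{I\in\mathcal P}\Var(1_I\varphi)\le2\Var\varphi+C_{\mathcal P}\|\varphi\|_1 .
\end{equation}
The slopes of $\phi$ are at least $1$ in absolute value, so those of $\phi_{m+1}$ are at least $12$. Apply \eqref{eq:cut} to the affine pieces of $\phi_{m+1}$, and Lemma~\ref{lem:var} to $w_{m+1}$. For $P=P_f$ this gives
\begin{equation}\label{eq:LY}
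\Var P\varphi\le\tfrac13\Var\varphi+C\|\varphi\|_1 .
\end{equation}
By the theorem of Ionescu Tulcea and Marinescu \cite{ITM}, the space $BV$ splits into finitely many eigenspaces of $P$ with eigenvalues of modulus one and an invariant subspace on which the spectral radius is less than one.

Suppose that $P\varphi=\zeta\varphi$ with $|\zeta|=1$ and $\varphi\in BV$. Since $P$ is the adjoint of the isometry $\varphi\mapsto\varphi\circ f$ of $L^2$, we have $\varphi\circ f=\bar\zeta\varphi$ almost everywhere. Given $\delta>0$, choose an open arc $J$ which $\varphi$ maps into a closed disk $D$ of radius $\delta$, and choose $n$ with $f^n(J)=\Ci$. For every open arc $J'$ the set $J\cap f^{-n}(J')$ has positive measure, so $\varphi(J')$ meets $\bar\zeta^nD$. Thus the values of $\varphi$ at all its points of continuity lie in $\bar\zeta^nD$. As $\delta$ was arbitrary, $\varphi$ is constant. Consequently there are $C'$ and $\vartheta<1$ with
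\begin{equation}\label{eq:gap}
\Big\|P^n\varphi-\int\varphi\,d\lambda\Big\|_\infty\le C'\vartheta^n\Var\varphi
\end{equation}
for all $\varphi\in BV$ and all $n$. This proves (ii).

(iii) Fix a partition $\mathcal P$ into arcs. Put $\mathcal P_k=\bigvee_{j<k}f^{-j}\mathcal P$ and $V_k=\sum_{A\in\mathcal P_k}\Var P^k1_A$. Since $P^{k+1}1_{A\cap f^{-k}I}=P(1_IP^k1_A)$, inequalities \eqref{eq:cut} and \eqref{eq:LY} give $V_{k+1}\le\frac23V_k+C_{\mathcal P}+C$. So the sequence $(V_k)$ is bounded. By \eqref{eq:gap}, for all $k$ and $l$,
\[
\sum_{A\in\mathcal P_k}\sum_{B\in\mathcal P_l}\big|\lambda(A\cap f^{-k-n}B)-\lambda(A)\lambda(B)\big|\le C'\vartheta^n\sup_jV_j .
\]
Thus $\mathcal P$ is weak Bernoulli, and it generates a Bernoulli factor of the natural extension \cite{FO}. The factors given by the dyadic partitions increase to the whole system. An increasing limit of Bernoulli factors is Bernoulli \cite{Orn}.
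\end{proof}

\section{Family of pseudo-circles with prescribed rotation data}\label{sec:family}

We encode a BBM embedding by the first coordinate of the map which folds the strip $\R\times[-1,1]$ onto its middle line.

\begin{defn}
An \emph{unwrapping} of $f\in\cL$ is a continuous map $\psi\colon\R\times[-1,1]\to\R$ with $\psi\circ T=\psi+1$, $\psi(x,\pm1)=x$ and $\psi(x,0)=f(x)$, such that:
\begin{enumerate}
\item[(U1)] for each $u\in\R$ and each sign there is a path in $\psi^{-1}(u)$ from $(u,\pm1)$ to a point $(\sigma^\pm(u),0)$, which meets $\R\times\{0\}$ only at its end;
\item[(U2)] preimages under $\psi$ of null sets are null.
\end{enumerate}
\end{defn}

We choose the paths in (U1) equivariantly under $T$. Paths for different $u$ are disjoint, so $\sigma^\pm$ is strictly increasing. It has a unique non-decreasing left inverse
\[
f^\pm(x)=\sup\{u:\sigma^\pm(u)\le x\},
\]
and $f^\pm\in\cL$. In the same way $f_u$ and $f_l$ are the left inverses of $u\mapsto\min f^{-1}(u)$ and $u\mapsto\max f^{-1}(u)$. Hence $f_l\le f^\pm\le f_u$. Put
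\[
\br(\psi)=\big(\rho(f_l),\rho(f_u),\rho(f^+),\rho(f^-)\big).
\]

\begin{lem}\label{lem:cont}
Each of the maps $f_l,f_u,f^+,f^-$ is a $1$-Lipschitz function of $\psi$ in the supremum norm. In particular, $\br$ is well defined and continuous.
\end{lem}

\begin{proof}
This is clear for $f_l$ and $f_u$. If $u'-u>\|\psi_1-\psi_2\|$, then $\psi_1^{-1}(u)$ and $\psi_2^{-1}(u')$ are disjoint, so $\sigma_1^\pm(u)<\sigma_2^\pm(u')$. This gives $f_1^\pm\ge f_2^\pm-\|\psi_1-\psi_2\|$, and we may exchange the indices.
\end{proof}

Our unwrappings are assembled from blocks. A \emph{pair} $(\tau,y)$ consists of a piecewise affine map $\tau\colon[-1,1]\to\R$ with $\tau(\pm1)=0$, and a $1$-periodic piecewise affine map $y\colon\R\to[-\frac12,\frac12]$. It defines a bi-Lipschitz homeomorphism of the strip,
\[
W(x,s)=(x+\tau(v),v),\qquad\text{where } v=s+(1-|s|)y(x),
\]
and a map $\phi(x)=x+\tau(y(x))$. To make $\phi$ preserve $\lambda$ we reparametrize it. Let $\nu(u)=\#\phi^{-1}(u)$ and
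\[
\kappa(x)=\int_0^x\frac{|\phi'|}{\nu\circ\phi}\,d\lambda,\qquad K(x,s)=\big((1-|s|)\kappa(x)+|s|x,\ s\big),
\]
where the integrand is $0$ on flat pieces. For $x\ge0$ a change of variables gives
\begin{equation}\label{eq:kappa}
\kappa(x)=\int_\R\frac{\#(\phi^{-1}(u)\cap[0,x])}{\nu(u)}\,du .
\end{equation}
So $\kappa$ is a piecewise affine non-decreasing element of $\cL$. If $\phi$ commutes with the translation by $1/q$, $q\in\N$, then so does $\kappa$. In that case $\kappa$ fixes the points of $\frac1q\Z$, and $\|\kappa-\id\|\le1/q$.

The map $K$ collapses only intervals of the middle line on which $\phi$ is constant. Hence there are continuous maps $\bar\phi$ and $\psi$ with
\[
\bar\phi\circ\kappa=\phi,\qquad \psi\circ K=p\circ W .
\]
We call $\psi$ the \emph{block} of $(\tau,y)$. A family of pairs is \emph{regular} if it is continuous in the supremum norm and the numbers of affine pieces are locally bounded.

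\begin{lem}\label{lem:block}
The map $\bar\phi$ is piecewise affine and belongs to $\cL_\lambda$, and $\psi$ is an unwrapping of $\bar\phi$. We can take $\sigma^+(u)=\kappa(x)$, where $x$ maximizes $y$ on $\phi^{-1}(u)$; for $\sigma^-$ we minimize instead. In a regular family $K$ and $\psi$ vary continuously, and $\Lip\bar\phi$ is locally bounded.
\end{lem}

\begin{proof}
Almost every $u$ has $\nu(u)$ preimages under $\bar\phi$, and the slope at each of them is $\pm\nu(u)$. This proves the assertions about $\bar\phi$. For (U1), follow the vertical line from $(u,\pm1)$ until it first meets the curve $W(\R\times\{0\})=\{(\phi(x),y(x))\}$, and apply $K\circ W^{-1}$. Condition (U2) holds because $K\circ W^{-1}$ is Lipschitz.

Let $(\tau_i,y_i)\to(\tau,y)$ in a regular family. Passing to a subsequence, we may assume that the break points of $\phi_i$ converge. Then for fixed $x$ and almost every $u$ the integrands in \eqref{eq:kappa} are eventually equal to the one for $\phi$. By dominated convergence $\kappa_i\to\kappa$ pointwise, and by monotonicity uniformly. So both $\psi_i\circ K_i$ and $\psi\circ K_i$ tend to $p\circ W$. Since $K_i$ is onto, $\psi_i\to\psi$.
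\end{proof}

For $n\ge1$ let $y_n=g_n-\id$. Let $\tau_n$ be the odd function which is the identity on $[0,2\eps_n]$ and decreases affinely to $0$ on $[2\eps_n,1]$. For $\theta\in[-1,1]$ consider the pair $(\theta\tau_n,\theta y_n)$. Its map $\phi=\id+\theta^2y_n$ has $M_n$ affine pieces in each interval $[i\gamma_n,(i+1)\gamma_n]$, with images of length at most $\gamma_n$. Therefore its block satisfies
\begin{equation}\label{eq:small}
\Lip\bar\phi\le M_n,\qquad\|\psi-p\|\le2\eps_n+\gamma_n\le3\eps_n .
\end{equation}
For $\theta=0$ we get $\psi=p$. For $\theta=\pm1$ we get $\kappa=\id$ and $\bar\phi=g_n$. Since $y_n(x)=u-x$ on $g_n^{-1}(u)$, for $\theta=1$ we have $\bar\phi^+=\bar\phi_u$ and $\bar\phi^-=\bar\phi_l$.

A \emph{parameter} is a triple $(\tau,y,\theta)$, where $(\tau,y)$ is a pair and $\theta=(\theta_n)_{n\ge1}\in[-1,1]^{\N}$. It is \emph{complete} if $|\theta_n|=1$ for all large $n$. A family of parameters is \emph{regular} if the pairs form a regular family and every $\theta_n$ varies continuously.

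Given a parameter, let $\psi_0$ be the block of $(\tau,y)$, and let $\psi_n$ be the block of $(\theta_n\tau_n,\theta_ny_n)$ for $n\ge1$. Write $\bar\phi_n=\psi_n(\cdot,0)$. We stack the blocks by putting
\[
\Psi(x,s)=\bar\phi_0\circ\dots\circ\bar\phi_{n-1}\big(\psi_n(x,2^{n+1}s\mp1)\big)\quad\text{for }2^{-n-1}\le\pm s\le2^{-n},\ n\ge0,
\]
and $\Psi(x,0)=f(x):=\lim_n\bar\phi_0\circ\dots\circ\bar\phi_n(x)$. Let $\Psi^n$ be the map obtained by replacing $\theta_i$ with $0$ for all $i\ge n$. By \eqref{eq:small} the limit $f$ exists, and
\begin{equation}\label{eq:tail}
\|\Psi-\Psi^n\|\le\Lip\bar\phi_0\sum_{i\ge n}3\eps_iM_1\cdots M_{i-1}\le\gamma_{n-1}\Lip\bar\phi_0 .
\end{equation}
Thus $\Psi$ is continuous, and it varies continuously in regular families. For a complete parameter and large $m$ we have $f=\bar\phi_0\circ\dots\circ\bar\phi_{m-1}\circ w_m$, so Theorem~\ref{thm:maps} applies to $f$.

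\begin{lem}\label{lem:stack}
The map $\Psi$ is an unwrapping of $f$. Suppose further that $\theta=\theta^m$, where $\theta^m_n=0$ for $n<m$ and $\theta^m_n=1$ for $n\ge m$. Then:
\begin{enumerate}[(i)]
\item the maps $f_l,f_u,f^\pm$ are within $\gamma_{m-1}\Lip\bar\phi_0$ of the corresponding maps of $\psi_0$;
\item if $\bar\phi_0^+=(\bar\phi_0)_u$ then $f^+=f_u$, and if $\bar\phi_0^-=(\bar\phi_0)_l$ then $f^-=f_l$.
\end{enumerate}
\end{lem}

\begin{proof}
Condition (U2) holds in each layer. For (U1), put $u_0=u$ and $u_{n+1}=\sigma_n^\pm(u_n)$, where $\sigma_n^\pm$ belongs to $\psi_n$. Concatenate the rescaled paths of $\psi_n$ for the values $u_n$. For $n\ge1$ the $n$-th path stays within horizontal distance $3\eps_n$ of $u_n$. So the concatenation converges to a point of the middle line.

This description shows that the four maps of $\Psi^n$ are the compositions of the corresponding maps of $\psi_0,\dots,\psi_{n-1}$. Now (i) follows from \eqref{eq:tail} with $n=m$ and Lemma~\ref{lem:cont}. Statement (ii) holds for every $\Psi^n$, and hence in the limit.
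\end{proof}

Next we perform the BBM construction. We repeat the proof of Brown's approximation theorem \cite{Brown} with a parameter, in the spirit of \cite{BCH}, because we need to control null sets.

\begin{prop}\label{prop:BBM}
Let $\Psi_t$ and $f_t$, $t\ge0$, come from a regular family of complete parameters. Then there are $\Phi_t$, $F_t$ and $\Lambda_t$ with all the properties in Theorem~\ref{thm:main} except possibly (d), and $\Rot(F_t,\Lambda_t)=\br(\Psi_t)$.
\end{prop}

\begin{proof}
For an unwrapping $\psi$ define a map of $\tilde\A$, and thereby of $\A$, by
\[
H_\psi(x,s)=\begin{cases}(\psi(x,s),0),&|s|\le1,\\ (x,2s\mp2),&1\le\pm s\le2.\end{cases}
\]
Put $H_t=H_{\Psi_t}$, $S=\Ci\times\{0\}$ and $B=\Ci\times[-1,1]$.

\emph{Approximation.} Call a homeomorphism of $\A$ \emph{good} if it is Lipschitz and agrees with $H_p$ for $|s|\ge3/2$. We claim that $H_t$ is a limit, uniform for bounded $t$, of continuous families of good homeomorphisms.

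Choose good homeomorphisms $R_\eta$ which change only $s$ and tend to $H_p$ as $\eta\to0$. For a block $\psi$, extend $W$ and $K$ by the identity, and let $K_\eta=(1-\eta)K+\eta\,\id$. This is a bi-Lipschitz homeomorphism. The maps $R_\eta\circ W\circ K_\eta^{-1}$ are good. They tend to $H_\psi$, because $H_p\circ W=H_\psi\circ K$ and $K\circ K_\eta^{-1}\to\id$.

Let $E$ change only $s$, by the odd piecewise affine map sending $0,\frac12,1,2$ to $0,1,\frac32,2$. The definitions give
\[
H_{\Psi^n}=H_{\psi_0}\circ\dots\circ H_{\psi_{n-1}}\circ H_p\circ E^n .
\]
If we replace every factor other than $E$ by a good approximation, the composition is good. Together with \eqref{eq:tail} and Lemma~\ref{lem:block}, this proves the claim.

\emph{The homeomorphisms.} Choose a decreasing sequence $\delta_n\in(0,1)$ such that points at distance less than $\delta_n$ have images under $H_t^j$ at distance less than $1/n$, for $0\le j\le n$ and $t\le n$. Choose inductively continuous families $h_n=h_{n,t}$ of good homeomorphisms, so close to $H_t$ that for $t\le n$ the following hold.
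\begin{itemize}
\item For $0\le i<n$, the maps $h_{i+1}\circ\dots\circ h_n$ and $h_{i+1}\circ\dots\circ h_{n-1}\circ H_t$ are at distance less than $2^{-n-1}\delta_n$.
\item The set $h_1\circ\dots\circ h_n(B)$ has area less than $1/n$.
\end{itemize}
For the second condition, note that $h_n(B)$ lies in a thin closed neighbourhood of $S$. As this neighbourhood shrinks, the area of its image under $h_1\circ\dots\circ h_{n-1}$ decreases to $0$. The area is upper semicontinuous in $t$, so by Dini's theorem the convergence is uniform for $t\le n$.

On $\hat\A_t=\varprojlim(\A,H_t)$ the maps $\Theta_t^i(z)=\lim_nh_{i+1}\circ\dots\circ h_n(z_n)$ are then well defined, and continuous in $(z,t)$. For $i>t$ the point $\Theta_t^i(z)$ is at distance less than $\delta_i/2$ from $z_i$. The map $\Theta_t:=\Theta_t^0$ is onto, being a uniform limit of surjections. Also $\Theta_t=h_1\circ\dots\circ h_i\circ\Theta_t^i$. So if $\Theta_t(z)=\Theta_t(z')$, then $z_i$ and $z_i'$ are at distance less than $\delta_i$ for all large $i$, which forces $z=z'$. By compactness, $(z,t)\mapsto(\Theta_t(z),t)$ is a homeomorphism over every compact set of parameters. Hence
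\[
\Phi_t=\Theta_t\circ\hat H_t\circ\Theta_t^{-1}
\]
is a continuous family of homeomorphisms of $\A$.

Put $\hat S_t=\varprojlim(S,H_t)$ and $\Lambda_t=\Theta_t(\hat S_t)$. The set $\pi_0^{-1}(B)$ is a trapping neighbourhood of $\hat S_t$, and every orbit off the boundary enters it. So $\Lambda_t$ is an attractor which attracts $\Int\A$, and (a) holds. By Theorem~\ref{thm:maps}, $\Lambda_t$ is a pseudo-circle and $\mu_t$ is Bernoulli. The projections of $\hat S_t$ and of its measure to the first $n+1$ coordinates are the images of $\Ci$ and $\lambda$ under $x\mapsto(f_t^n(x),\dots,f_t(x),x)$. This gives (c).

\emph{The basin.} Fix $t$. For $n>t$ we have $\Theta_t^n(\hat S_t)\subset B$, so $\Lambda_t$ has area zero. Let $Z$ be the set of points of $\A$ whose $H_t$-orbits are not equidistributed for $\lambda$ on $S$. By ergodicity and (U2), $Z$ is null. If $z\notin\hat S_t$, then $z_n$ lies in $\{|s|\ge3/2\}$ for all large $n$. Hence $\Theta_t(z)=h_1\circ\dots\circ h_n(z_n)$ for some $n$. If moreover $z_n\notin Z$, then the orbit of $\Theta_t(z)$ is equidistributed for $\mu_t$, because only one $\hat H_t$-invariant measure projects to $\lambda$. All remaining points lie in the null set $\Lambda_t\cup\bigcup_nh_1\circ\dots\circ h_n(Z)$. This proves (b).

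\emph{The rotation data.} The map $\Theta_t$ is homotopic to $\pi_0$. It therefore lifts to a $T$-equivariant identification of $\varprojlim(\tilde\A,H_t)$ with $\tilde\A$, under which $p-p\circ\pi_0$ is bounded. Let $F_t$ correspond to the shift; this is the lifting which fixes the boundary. The first two rotation data are given by \eqref{eq:ab}, and they differ by \eqref{eq:nondeg}.

For $s\ge0$ let $[x,s]_n$ be the point of the inverse limit with
\[
z_{n+j}=(x,2-2^{-j}(2-s))\quad\text{for all }j\ge0 .
\]
It lies outside $\tilde\Lambda_t$, and $[x,0]_n=[x,1]_{n+1}$. Given $u\in\R$, put $u_n=(\sigma^+)^n(u)$, and let $\alpha_n$ be the upper path from (U1) for $\Psi_t$ and the value $u_n$. Run through $[u,s]_0$ from $s=2$ to $s=0$, and then through $[\alpha_0]_1,[\alpha_1]_2,\dots$. These paths fit together. On $[\alpha_n]_{n+1}$ we have $z_j=(u_j,0)$ for $j\le n$. So we obtain an upper access path to the point $z(u)=((u_j,0))_{j\ge0}$, and $p\circ\pi_0=u$ along it.

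These access paths have bounded width, and $F_t^{-n}(z(u))=z(u_n)$. By Lemma~\ref{lem:access}, $u_n+n\rho^+$ is bounded. Since $(f_t^+)^n(u_n)=u$, we get $\rho^+=\rho(f_t^+)$. The argument for $\rho^-$ is symmetric.
\end{proof}

It remains to choose the parameters. For $\bd=(a,b,r^+,r^-)\in\cD$ and $q\in\N$ we define a pair $(\tau_\bd,y^q)$. The function $y^q$ equals $\frac12$ on $\frac1q\Z$, equals $-\frac12$ on $\frac1{2q}+\frac1q\Z$, and is affine in between. On $[-\frac12,\frac12]$ the function $\tau_\bd$ moves at constant speed from $r^-$ down to $a$, then up to $b$, and then down to $r^+$. It is affine on the two remaining intervals. For fixed $q$ these pairs form a regular family.

\begin{lem}\label{lem:model}
Let $\psi$ be the block of $(\tau_\bd,y^q)$.
\begin{enumerate}[(i)]
\item Each coordinate of $\br(\psi)$ is within $2/q$ of that of $\bd$.
\item If $r^+=b$ and $r^-<b-1/q$, then $\bar\phi^+=\bar\phi_u$. If $r^-=a$ and $r^+>a+1/q$, then $\bar\phi^-=\bar\phi_l$.
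\end{enumerate}
\end{lem}

\begin{proof}
Write $\tau=\tau_\bd$ and $y=y^q$. The function $\phi-\id$ is $1/q$-periodic with range $[a,b]$. So $\phi_l-\id$ and $\phi_u-\id$ are within $1/q$ of $a$ and $b$ respectively.

Let $x$ maximize $y$ on $\phi^{-1}(u)$. For $y(x)<v\le\frac12$ the point $(u-\tau(v),v)$ lies strictly above the graph of $y$, so $u-\tau(v)\notin\frac1q\Z$. Comparing the two ends of this curve, we get
\begin{equation}\label{eq:top}
|x-(u-r^+)|\le1/q .
\end{equation}
The same holds for the minimizer and $r^-$. Since $\|\kappa-\id\|\le1/q$, (i) follows.

If $r^+=b$ and $r^-<b-1/q$, then \eqref{eq:top} gives $\tau(y(x))=u-x>r^-$. By the shape of $\tau$ we then have $\tau(v)<\tau(y(x))$ for $-\frac12\le v<y(x)$. Every other preimage $x'=u-\tau(y(x'))$ of $u$ is therefore larger than $x$. This means that $\bar\phi^+=\bar\phi_u$. The second statement is symmetric.
\end{proof}

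Call a set $X\subset\cD$ \emph{covered} if there is a regular family of complete parameters, indexed by a compact box in some $\R^k$, on which $\br(\Psi)$ takes every value in $X$.

\begin{lem}\label{lem:cover}
The set $\cD\setminus\cE$ is a countable union of covered sets.
\end{lem}

\begin{proof}
The points of $\cD$ outside Cases I and II below are exactly those with $r^+=r^-\in\{a,b\}$. By the Lindel\"of property, in the first two cases it suffices to cover a neighbourhood in $\cD$ of each point.

\textbf{Case I.} $r^-<b$ and $r^+>a$. We use the coordinates $(a,b,b-r^+,r^--a)$ and the maximum norm in them. Let $\bd^*$ be the given point. For small $\eta>0$ the set
\[
Q=\{\bd\in\cD:\|\bd-\bd^*\|\le2\eta\}
\]
is a compact box on which both strict inequalities hold. Consider the parameters $(\tau_\bd,y^q,\theta^m)$ for $\bd\in Q$, with unwrappings $\Psi_\bd$. Take $q$ and then $m$ large. By Lemmas~\ref{lem:model} and~\ref{lem:stack}, the continuous map $\bd\mapsto\br(\Psi_\bd)$ is within $\eta$ of the identity. Moreover, if the third or the fourth coordinate of $\bd$ vanishes, then so does that coordinate of $\br(\Psi_\bd)$.

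Let $\bd'\in\cD$ be within $\eta$ of $\bd^*$. On the upper $i$-th face of $Q$ we have $d_i=d_i^*+2\eta$, so the $i$-th coordinate of $\br(\Psi_\bd)-\bd'$ is non-negative. On the lower face either $d_i=d_i^*-2\eta$, or $i\ge3$ and $d_i=0$. In both cases that coordinate is non-positive. By the Poincar\'e--Miranda theorem, $\br(\Psi_\bd)=\bd'$ for some $\bd\in Q$.

\textbf{Case II.} $r^+<b$ and $r^->a$. Replacing $(\tau,y,\theta)$ by $(\tau(-\,\cdot),-y,-\theta)$ replaces $\Psi(x,s)$ by $\Psi(x,-s)$. This exchanges $f^+$ and $f^-$, so Case I applies.

\textbf{Case III.} $r^+=r^-=b\in\Q$. It suffices to cover $I\times\{(b,b,b)\}$ for every compact interval $I\subset(-\infty,b)$. Let $I'\subset(-\infty,b)$ be a compact interval containing $I$ in its interior, and take a large $q$ with $qb\in\Z$. For $a\in I'$ and $\eps\ge0$ consider the block of $(\tau_\bd,y^q)$, where $\bd=(a,b+\eps,b+\eps,b+\eps)$.

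Now $\tau_\bd$ is even, so $\phi$ commutes with the translation by $\frac1{2q}$, and $\kappa$ fixes the points of $\frac1{2q}\Z$. By Lemma~\ref{lem:block},
\[
\bar\phi^+=\id+b+\eps\ \text{ on }\tfrac1q\Z,\qquad
\bar\phi^-=\id+b+\eps\ \text{ on }\tfrac1{2q}+\tfrac1q\Z .
\]
The map $\phi$ strictly decreases on $[0,\frac1{4q}]$. So $x^*=\kappa(\frac1{4q})$ is positive, and $\bar\phi_u(x^*)=b+\eps$. As $x^*$ is continuous in $(a,\eps)$, we can fix $\eps>0$ such that $\eps<x^*$ for all $a\in I'$. Then $\bar\phi_u<\id+b$ on $x^*+\frac1q\Z$.

Take $\theta=\theta^m$ with $m$ large. By Lemma~\ref{lem:stack}(i), for all $a\in I'$ the inequalities $f^+>\id+b$, $f^->\id+b$ and $f_u<\id+b$ hold on these three cosets of $\frac1q\Z$. The cosets are invariant under the translation by $b$. Therefore
\[
b\le\rho(f^\pm)\le\rho(f_u)\le b .
\]
Finally, $\rho(f_l)$ is continuous in $a$, and it is uniformly close to $a$ when $q$ and $m$ are large. So it takes every value in $I$.

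\textbf{Case IV.} $r^+=r^-=a\in\Q$. We argue as in Case III with $\bd=(a-\eps,b,a-\eps,a-\eps)$. This time $\phi$ strictly decreases on $[\frac1{4q},\frac1{2q}]$, so $x^*<\frac1{2q}$. For small $\eps$ we get $\bar\phi_l(x^*)=\frac1{2q}+a-\eps>x^*+a$. This leads to $a\le\rho(f_l)\le\rho(f^\pm)\le a$, and we vary $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Any two complete parameters are joined by a regular path of complete parameters. To see this, first move $(\tau,y)$ linearly. Then move the coordinates $\theta_n$ linearly one at a time, the $n$-th during the time interval $[1-2^{1-n},1-2^{-n}]$.

Each box used in Lemma~\ref{lem:cover} is a continuous image of $[0,1]$. Run through these boxes one after another, with connecting paths in between. We obtain a regular family of complete parameters, indexed by $t\in[0,\infty)$, on which $\br(\Psi_t)$ takes every value in $\cD\setminus\cE$. Apply Proposition~\ref{prop:BBM}. The rotation data belong to $\cD$, and they are continuous by Lemma~\ref{lem:cont}. They avoid $\cE$ by Proposition~\ref{prop:no} below.
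\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

In the next proposition the embedding is arbitrary. The first step of its proof is related to a theorem of Hern\'andez-Corbato \cite{HC}, by which accessible points rotate as prime ends in forward or in backward time. We need a bound on the access paths themselves, so we argue directly.

\begin{prop}\label{prop:no}
Let $\Lambda$ be a cofrontier attractor such that $\Phi|_\Lambda$ is conjugate to the natural extension of a circle map $f$. Then $\Rot(F,\Lambda)\notin\cE$.
\end{prop}

\begin{proof}
The group $\check H^1(\Lambda;\Z)\cong\Z$ is generated by the angular coordinate, and $\Phi$ acts trivially on it. The natural extension acts as multiplication by $\deg f$. So $\deg f=1$, and $\pi_0$ is also a generator. After reversing the orientation of the circle if necessary and choosing a lifting, we can identify $\tilde\Lambda$ with $\varprojlim(\R,f)$ as in \eqref{eq:ab}.

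Suppose that the data lie in $\cE$. By the symmetry $x\mapsto-x$ we may assume that $a<b=\rho^+=\rho^-$ and $b\notin\Q$.

\emph{Step 1: access paths of bounded width.} Extend $\pi_0$ to a continuous map $\pi\colon\tilde\A\to\R$ with $\pi\circ T=\pi+1$. Fix $k\in\N$ with $k(b-a)\ge5$. Choose a trapping neighbourhood $N\subset\Int\A$ of $\Lambda$ so small that $|\pi\circ F^k-f^k\circ\pi|\le1$ on $\tilde N$. By \eqref{eq:growth}, every continuum $Y\subset\tilde N$ with $|\pi(Y)|\ge1$ satisfies $|\pi(F^k(Y))|\ge|\pi(Y)|+1$.

Let $\Gamma$ be an upper access path with endpoint $z=(x_n)_{n\ge0}$. For $n\in k\N$ let $Y_n\subset\tilde N$ be the part of $F^{-n}(\Gamma)$ which starts at its last point outside $\Int\tilde N$. Since $F^n(Y_n)\subset\Gamma$, we must have $|\pi(Y_n)|<1$ for large $n$. The starting point of $Y_n$ lies over the compact set $U^+\setminus\Int N$. It can therefore be joined to the upper boundary inside $\tilde U^+$ by a path whose width is bounded independently of $n$. So the points $F^{-n}(z)$, $n\in k\N$, have upper access paths of bounded width. By Lemma~\ref{lem:access}, $x_n+nb$ is bounded for $n\in k\N$.

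\emph{Step 2: a common limit point.} Let $h\in\cL$ be non-decreasing with $h\circ f_u=h+b$. Only countably many fibres of $h$ are non-degenerate. So there is $c\in\R$ such that $h^{-1}(c-jb)$ is a single point $\xi_j$ for every $j\ge0$.

Since $h\circ f\le h+b$, the sequence $h(x_n)+nb$ is non-decreasing. By Step 1 it has a finite limit $c_0$. As $b$ is irrational, there are $n_i\to\infty$ in $k\N$ and integers $m_i$ with $c_0-n_ib+m_i\to c$. Then $h(x_{n_i+j}+m_i)\to c-jb$ for every $j$. Hence
\[
T^{m_i}F^{-n_i}(z)\to\xi:=(\xi_j)_{j\ge0}.
\]
Thus $\xi$ is a limit of endpoints of upper access paths of bounded width. Because $\rho^-=b$, the same point $\xi$ is also a limit of endpoints of lower access paths of bounded width.

Join such endpoints by straight segments. We obtain paths $\Gamma_i$ between the two boundary lines, all contained in one bounded set, such that $\Gamma_i\cap\tilde\Lambda$ shrinks to $\xi$.

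\emph{Step 3: a contradiction.} For $s_0\in\R$ put $s_{n+1}=\max f^{-1}(s_n)$. Then $f_l(s_{n+1})=s_n$ and $f([s_{n+1},\infty))=[s_n,\infty)$. Consider the closed set
\[
Y=\{(x'_n)\in\tilde\Lambda: x'_n\ge s_n\text{ for all }n\}.
\]
With the right end of the strip added, it is the inverse limit of the arcs $[s_n,\infty]$, and so it is connected. For very negative $s_0$ the point $(s_n)\in Y$ lies to the left of all the paths $\Gamma_i$. Then $Y$ meets every $\Gamma_i$, and so $\xi\in Y$. But $\xi_n+nb$ and $s_n+na$ are bounded. Hence $\xi_n<s_n$ for large $n$, a contradiction.
\end{proof}

The proof relies on the fact that the upper and the lower accessible orbits accumulate at a common point. To realize $\cE$ we replace the circle by a space in which they stay apart.

\begin{prop}\label{prop:yes}
Every element of $\cE$ occurs as the rotation data of a cofrontier attractor.
\end{prop}

\begin{proof}
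By symmetry it suffices to treat $(a,b,b,b)$ with $a<b$ and $b\notin\Q$. Fix an even $q$ with $q(b-a)\ge4$. Put $\beta=qb$ and let $\alpha\in[qa-1,qa+1]$. We work in the annulus $\tilde\A/T^q$, so displacements measured by $p$ are to be divided by $q$. On $|s|\le1$ we also use the coordinate $d=s/(1-|s|)\in[-\infty,\infty]$.

\emph{The space.} For $x\in\R$ let $\langle x\rangle=(\lfloor x+j\beta\rfloor)_{j\ge0}$, and let $C$ be the closure of the set of these sequences in the product topology. It is linearly ordered coordinatewise, and the shift $\varsigma\colon C\to C$ is non-decreasing and onto. The map $x\mapsto\langle x\rangle$ is strictly increasing and right-continuous, and it is continuous off $\Z+\beta\Z$. For $c\in C$ put
\[
\ell(c,d)=c_0+\sum_{j\ge1}10^{-j}\,(c_j-c_{j-1}-\lfloor\beta\rfloor)\min\{1,\max\{0,|d|-j\}\}.
\]
The numbers $c_j-c_{j-1}-\lfloor\beta\rfloor$ are $0$ or $1$. So $\ell$ is non-decreasing in $c$. For $d\ne0$ we have $\ell(c,d)=\ell(c',d)$ exactly when $c_j=c_j'$ for all $j<|d|$.

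The \emph{branch} $c$ is the arc $\{(\ell(c,d),d):d\in[-\infty,\infty]\}$. Its \emph{foot} is $c_0$, and its endpoints are its \emph{tips}. Let $\tilde G$ be the union of the middle line and all the branches, and let $G=\tilde G/T^q$. This is a locally connected continuum: a circle with an upper and a lower tree attached at every integer.

\emph{The map.} Let $\Delta_k$ consist of the two segments joining $(k-1,0)$ and $(k,0)$ to $(k-\frac12,(-1)^k)$, in the coordinates $(x,s)$. We call $k-1$ and $k$ the feet of these two sides. The arc $\Delta_k$ meets the branches only at its ends. There is a homeomorphism $V$ which changes only $s$, fixes the branches and the set $\{|s|\ge3/2\}$, and carries $[k-1,k]\times\{0\}$ onto $\Delta_k$.

Each point of $V(\tilde G)$ lies on a branch $c$ or on a side of some $\Delta_k$. Let $x_0$ be the foot of this branch or side. Put $c'=\varsigma c$ in the first case and $c'=\langle k+\beta\rangle$ in the second. At a point of height $d$ define
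\[
\eta=\begin{cases}
x_0+\alpha,&|d|\le1,\\
(2-|d|)(x_0+\alpha)+(|d|-1)c_0',&1\le|d|\le2,\\
\ell(c',|d|-2),&|d|\ge2 .
\end{cases}
\]
On a branch this depends only on $c_0$ and the $c_j$ with $j<|d|$. So $\eta$ is well defined and continuous on $V(\tilde G)$. Both $x_0$ and $c'$ are non-decreasing from left to right, and hence $\eta$ is non-decreasing on every horizontal line.

By Nachbin's theorem \cite{Nach}, a continuous non-decreasing function on a closed subset of a compact space with a closed partial order extends to such a function on the whole space. Apply this to the region between the branches $\langle0\rangle$ and $\langle2\rangle$, ordered along horizontal lines, and continue periodically. Then interpolate linearly between $\eta$ at $|s|=1$ and $p$ at $|s|=3/2$, and put $\eta=p$ beyond. The map $P(x,s)=(\eta(x,s),s)$ is a near-homeomorphism, since its proper convex combinations with the identity are homeomorphisms. For the same reason the map $Q$ is a near-homeomorphism, where $Q$ replaces $|d|$ by $\max\{0,|d|-2\}$ and is the identity for $|s|\ge1$.

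Since $G$ is locally connected, Carath\'eodory's theorem \cite[Theorem 2.1]{Pom} parametrizes each of its two complementary domains by $\Ci\times(0,1]$, continuously up to $\Ci\times\{0\}$, which is mapped into $G$. Collapsing sufficiently wide collars in these coordinates, we get a near-homeomorphism $R$ which fixes $G$ and the boundary and maps $\{|s|\le3/2\}$ onto $G$.

Put $H=Q\circ P\circ V\circ R$ and $f=H|_{\tilde G}$. Then:
\begin{itemize}
\item $f$ maps each half of the branch $c$ onto the union of $[c_0+\alpha,c_1]\times\{0\}$ and the same half of the branch $\varsigma c$;
\item $f$ maps $[k-1,k]\times\{0\}$ onto the union of $[k-1+\alpha,\lfloor k+\beta\rfloor]\times\{0\}$ and a half of the branch $\langle k+\beta\rangle$, upper for even $k$ and lower for odd $k$.
\end{itemize}
In particular $H(G)=G$. By Brown's theorem, applied as in Proposition~\ref{prop:BBM}, the shift $\hat H$ is conjugate to a homeomorphism of the annulus with the attractor $\Lambda=\varprojlim(G,H)$. We choose its lifting $F$ as there.

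\emph{The attractor is a cofrontier.} The group $\check H^1(\Lambda;\Z)\cong\Z$ is generated by the angular coordinate. So $\Lambda$ has exactly two complementary domains $U^\pm$, and it separates the boundary circles. Each of the sets $Y=\partial U^\pm$ separates them too, so the angular coordinate is not null-homotopic on $Y$. Hence every $\pi_n(Y)$ contains the middle circle, and therefore also all its forward images. These contain the upper halves of the branches $\langle k+j\beta\rangle$, $j\ge1$, for even $k$, and the lower halves for odd $k$. So they are dense in $G$, and $Y=\Lambda$.

\emph{The rotation interval.} Let $\pr\colon\tilde G\to\R$ collapse every branch to its foot. Let $G_c$ be the union of $(-\infty,c_0]\times\{0\}$ and all the branches $c''\le c$. Then $f(G_c)\subset G_{\varsigma c}$, which gives $\pr\circ f^n\le\pr+n\beta+2$. The tips advance by $n\beta$ up to a bounded error. So the upper endpoint of the rotation interval is $\beta/q=b$.

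The map $\chi(x)=\pr f(x,0)$ belongs to $\cL$, depends continuously on $\alpha$, and satisfies $\chi_l(k)=k+\alpha$ for $k\in\Z$. We have
\[
\pr\circ f\ge\chi_l\circ\pr,\qquad f([x,\infty)\times\{0\})\supset[\chi_l(x),\infty)\times\{0\}.
\]
So the lower endpoint is $\rho(\chi_l)/q$. Since $|\rho(\chi_l)-\alpha|\le1$, we can choose $\alpha$ so that this endpoint equals $a$.

\emph{Prime ends.} Let $x\notin\Z+\beta\Z$. The only preimage under $f$ of the upper tip of $\langle x\rangle$ is the upper tip of $\langle x-\beta\rangle$. So exactly one point $z(x)\in\tilde\Lambda$ projects to this tip, and $F^{-n}(z(x))=z(x-n\beta)$.

Let $I$ be the vertical segment from the tip to the upper boundary. Preimages of continua under near-homeomorphisms of the strip are continua, so $Y=\pi_0^{-1}(I)$ is a continuum. It meets the upper boundary, meets $\tilde\Lambda$ only at $z(x)$, and has width bounded independently of $x$. The set $(Y\cap\tilde U^+)\cup\{z(x)\}$ is again a continuum. Cover $Y\cap\tilde U^+$ by a sequence of small closed balls in $\tilde U^+$, centred on $Y$ and converging to $z(x)$. Together with $z(x)$ they form a continuum which is locally connected off one point, and hence everywhere. It therefore contains an upper access path to $z(x)$, of uniformly bounded width. Lemma~\ref{lem:access} gives $\rho^+=\beta/q=b$. The lower tips give $\rho^-=b$ in the same way.
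\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In both parts $\bd\in\cD$ is necessary by Matsumoto's theorem. Part (1) now follows from Proposition~\ref{prop:no} and Theorem~\ref{thm:main}. Part (2) follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:yes}.
\end{proof}

\begin{rem}
We do not claim that the attractors in Proposition~\ref{prop:yes} are pseudo-circles. Whether an element of $\cE$ can occur for a pseudo-circle attractor remains open. By Proposition~\ref{prop:no}, the dynamics on such an attractor could not be the natural extension of a circle map.
\end{rem}

\end{document}
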